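\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Defect toric manifolds and defect polytopes from a single vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Rocco's classification of toric manifolds with dual defect is reproved by linear algebra at one vertex of the polytope. The description of the Delzant polytopes with $c(P)=0$ follows.
\end{abstract}

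\maketitle

\section{Introduction}

This note gives a short solution to two problems, one on projective duality and one on polytopes, which were first solved by Di Rocco \cite{DR}.

Let $X$ be a toric manifold, that is, a smooth complex projective toric variety, of dimension $r\geq 1$. Fix an embedding $X\subset\PP^n$, which need not be equivariant or linearly normal, and put $L=\mathcal O_X(1)$. The hyperplanes tangent to $X$ form the dual variety $X^*$. The \emph{dual defect} is $d=n-1-\dim X^*$, where $\dim\emptyset=-1$.

\begin{problem}\label{q1}
For which embedded toric manifolds is $d>0$?
\end{problem}

The pair $(X,L)$ corresponds to a Delzant integral polytope $P\subset\RR^r$, and every such polytope occurs. Summing over the nonempty faces $F$, including $P$, set
$$c(P)=\sum_F(-1)^{\codim F}(\dim F+1)!\,\Vol(F).$$
Here $\Vol$ gives volume $1$ to a fundamental cell of the lattice in the affine span of $F$.

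\begin{problem}\label{q2}
Is $c(P)\geq 0$ for every Delzant polytope, and when does equality hold?
\end{problem}

Let $\varepsilon_0=0$ and let $\varepsilon_1,\dots,\varepsilon_k$ be the standard basis of $\ZZ^k$. The \emph{projective join}, or Cayley polytope, of $m$-dimensional integral polytopes $P_0,\dots,P_k\subset\RR^m$ is
$$\PP(P_0,\dots,P_k)=\Conv\Big(\bigcup_{i=0}^k P_i\times\{\varepsilon_i\}\Big)\subset\RR^{m+k}.$$
Polytopes are compared up to affine isomorphism of the lattices. The main theorem of \cite{DR} answers both problems.

\begin{theorem}\label{main}
One has $c(P)\geq 0$, and the following are equivalent:
\begin{itemize}
\item[(i)] $d>0$;
\item[(ii)] $c(P)=0$;
\item[(iii)] $P\cong\PP(P_0,\dots,P_k)$, where $r/2<k\leq r$ and $\dim P_i=r-k$;
\item[(iv)] $X\cong\PP(L_0\oplus\dots\oplus L_k)$, where $r/2<k\leq r$, the $L_i$ are line bundles on a toric manifold $Y$ of dimension $r-k$, and the fibers are linear subspaces of $\PP^n$.
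\end{itemize}
In {\rm (iii)} and {\rm (iv)} necessarily $k=\frac{r+d}{2}$. The $P_i$ are Delzant and have the same normal fan. The $L_i$ can be chosen very ample, with $L$ as the tautological bundle.
\end{theorem}

Thus a positive defect arises in two ways:
\begin{itemize}
\item $X$ is a linear $\PP^r$, $P$ is the standard simplex, and $d=r$;
\item $\dim Y=\frac{r-d}{2}\geq 1$, and $d$ is one of $r-2,r-4,\dots$.
\end{itemize}
(With our conventions a line has defect $1$. If $r\geq 2$ then $k\geq 2$.)

The proof in \cite{DR} rests on adjunction theory. It applies the results of Beltrametti, Fania and Sommese \cite{BFS} to the nef value morphism, and then uses a characterization of projective bundles and a splitting theorem \cite{DRS}. The converse is quoted from \cite{LS}. Casagrande and Di Rocco \cite{CD} treat the $\mathbb Q$-factorial case through an extremal contraction defined by lines in a contact locus. For arbitrary point configurations there are the criteria of Curran and Cattani \cite{CC} and Esterov \cite{Es}, and the structure theorem of Furukawa and Ito \cite{FI}, which starts from the linearity of contact loci. Selyanin \cite{Se} has recently derived the last of these from the first. Since these general results allow singularities, a further argument is needed to extract the bundle structure from them.

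We use none of these results, nor the biduality theorem. By Katz's formula, $d$ is the corank of a general Hessian. A nonzero vector in its kernel produces a quadric through all lattice points of $P$. The quadric prevents three of these points from being aligned in the direction of a certain edge, and this determines the facet at the end of that edge. The value of $d$ and the join structure are read off from that facet. This argument, Proposition \ref{key}, is the new step.

The two classical formulas that we need are proved again from textbook facts. They are Katz's formula, in \S\ref{dual}, and the expression of $c(P)$ as a Chern number, in \S\ref{jets}. Theorem \ref{main} is deduced in \S\ref{class}. Section \ref{final} contains a by-product and is not needed for the theorem.

\section{Toric manifolds with positive dual defect}\label{dual}

Our reference for toric varieties is \cite{Fu}. A section $f$ of $L$ is \emph{singular} at $x$ if it vanishes there to order at least two. It then has a Hessian $\Hess_xf$, a quadratic form on $T_xX$ defined up to a scalar. By the kernel of a quadratic form we mean the kernel of its symmetric matrix.

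We start with two known lemmas. The first is Katz's formula \cite{Ka}, \cite[Ch.~1, \S5]{GKZ}. The second is a linear algebra version of Bertini's theorem.

\begin{lemma}\label{katz}
Let $Z=\{(x,f)\in X\times H^0(X,L): f\text{ is singular at }x\}$. Then $Z$ is irreducible, its image $C\subset H^0(X,L)$ is a closed cone of codimension $d+1$, and $d$ is the least corank of $\Hess_xf$ on $Z$.
\end{lemma}

\begin{proof}
Let $V$ be either $H^0(X,L)$ or the space of linear forms on $\PP^n$, and define $Z_V\subset X\times V$ and $C_V\subset V$ as in the statement. Locally $Z_V$ is given by
$$f(x)=\partial_1f(x)=\dots=\partial_rf(x)=0.$$
These are independent linear conditions on $f$, because $V$ embeds $X$. So $Z_V$ is a vector bundle over $X$, of total dimension $\dim V-1$. Differentiating the equations with respect to $x$ shows that the differential of the proper map $Z_V\to V$ has kernel $\ker\Hess_xf$. By generic smoothness $\codim C_V=\delta_V+1$, where $\delta_V$ is the least corank of a Hessian on $Z_V$.

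For the linear forms, $C_V$ is the affine cone over $X^*$, so $\delta_V=d$. Write $\delta$ for the value belonging to $H^0(X,L)$. Then $\delta\leq d$, since $\delta$ is a minimum over more Hessians. On the other hand, the cone over $X^*$ is the preimage of $C$ under the restriction map. Taking the preimage of a cone under a linear map cannot increase its codimension, so $d\leq\delta$.
\end{proof}

\begin{lemma}\label{bertini}
Let $W$ be a vector space of quadratic forms on $\CC^r$, and let $Q\in W$ have maximal rank. Then $q(v)=0$ for all $q\in W$ and $v\in\ker Q$.
\end{lemma}

\begin{proof}
Assume $v\neq0$, and let $U$ be a complement to $\ker Q$, so that $Q|_U$ is nondegenerate. On $U\oplus\CC v$ the determinant of $Q+sq$ is $s\,q(v)\det(Q|_U)+O(s^2)$. It vanishes for all $s$, because $Q+sq$ has rank at most $\dim U$.
\end{proof}

\subsection{Coordinates at a vertex}
Each facet of $P$ has a \emph{facet function}, the primitive integral affine function that vanishes on it and is nonnegative on $P$. The Delzant condition says that each vertex lies on exactly $r$ facets, and that their functions identify the lattice with $\ZZ^r$. We call these functions the \emph{coordinates at the vertex}. The edges at the vertex run along the positive axes, so $P$ contains the origin and the unit vectors.

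Fix any vertex, with coordinates $x_1,\dots,x_r$ and unit vectors $e_1,\dots,e_r$. Put $e_0=0$ and $A=P\cap\ZZ^r$. For $1\leq i\leq r$, let $w_i$ be the other endpoint of the edge along $e_i$. The coordinates at $w_i$ are the $x_j$ with $j\neq i$ and one more facet function, which we call $\ell_i$. Its facet does not contain the edge, so $\ell_i(0)>0$.

\begin{lemma}\label{segment}
Let $1\leq i\leq r$.
\begin{itemize}
\item[(a)] The coefficient of $x_i$ in $\ell_i$ is $-1$, and for $0\leq j\leq r$ the points
$$e_j,\quad e_j+e_i,\quad\dots,\quad e_j+\ell_i(e_j)\,e_i$$
belong to $A$.
\item[(b)] A facet function that vanishes at $e_i$ but not at $0$ is equal to $\ell_i$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Replacing $x_i$ by $\ell_i$ is a unimodular change of coordinates, so the coefficient is $\pm1$. It is $-1$ because $\ell_i$ decreases from $0$ to $w_i$. Hence $\ell_i$ vanishes at $e_j+\ell_i(e_j)e_i$. In the coordinates at $w_i$ this point is therefore the origin or a unit vector, so it lies in $P$. The other points lie in $P$ by convexity.

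(b) The facet meets the edge $[0,w_i]$ in a nonempty face that avoids $0$. This face is $w_i$.
\end{proof}

\subsection{The Hessians}
The sections of $L$ are the linear combinations of the monomials $t^a$, $a\in A$. The minimum in Lemma \ref{katz} is attained on a dense open subset of $Z$, hence with $x$ in the torus. Translating, it is attained with $x=\one=(1,\dots,1)$.

Since $e_0,\dots,e_r\in A$, the sections singular at $\one$ are spanned by the polynomials $t^a-1-\sum_i a_i(t_i-1)$, $a\in A$. Their Hessians at $\one$ are
\begin{equation}\label{qa}
q_a(z)=\Big(\sum_i a_iz_i\Big)^2-\sum_i a_iz_i^2;\qquad\text{in particular}\quad q_{e_i+e_j}(z)=2z_iz_j.
\end{equation}
Hessians at $\one$ are a familiar test for defect. Forsg{\aa}rd \cite{Fo}, for instance, derives Esterov's criterion from their determinant.

Let $W$ be the span of the $q_a$, $a\in A$. Fix a general $Q\in W$, so that every submatrix of $Q$ has the largest rank that this submatrix attains on $W$. Put $K=\ker Q$. By Lemmas \ref{katz} and \ref{bertini},
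\begin{equation}\label{kernel}
\dim K=d,\qquad q_a(v)=0\quad\text{for all }a\in A,\ v\in K.
\end{equation}

For $S\subset\{1,\dots,r\}$, let $\CC^S$ be the span of the $e_j$, $j\in S$, and put
$$h_S=1-\sum_{j\in S}x_j.$$

\begin{proposition}\label{key}
One has $d>0$ if and only if $h_S$ is a facet function for some $S$ with $|S|>r/2$. For any such $S$, $d=2|S|-r$.
\end{proposition}

\begin{proof}
Suppose first that $h_S$ is a facet function, with $k=|S|$ arbitrary. For $a\in A$, the vector $(a_j)_{j\in S}$ is zero or a unit vector, so $q_a$ vanishes on $\CC^S$. Listing the indices in $S$ first, we get
$$Q=\begin{pmatrix}0&B^{\mathsf T}\\ B&*\end{pmatrix},\qquad B\text{ of size }(r-k)\times k.$$
Let $i\in S$ and $j\notin S$. Lemma \ref{segment} gives $\ell_i=h_S$ and then $e_i+e_j\in A$, so $z_iz_j\in W$. Thus every $(r-k)\times k$ matrix is the lower left block of a member of $W$, and $B$ has rank $\min(k,r-k)$. Since $K\cap\CC^S=\ker B$,
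\begin{equation}\label{half}
K\cap\CC^S\neq0\iff k>r/2.
\end{equation}
If $k>r/2$, then $B^{\mathsf T}$ is injective, which forces $K\subset\CC^S$. Hence $d=\dim\ker B=2k-r>0$.

Conversely, let $d>0$, and choose $v\in K$ and $i$ with $v_i\neq0$. By \eqref{kernel} the polynomial $a\mapsto q_a(v)$ vanishes on $A$. By \eqref{qa} its restriction to any line parallel to $e_i$ is quadratic, with leading coefficient $v_i^2\neq 0$. So no such line contains three points of $A$, and Lemma \ref{segment}(a) yields
$$\ell_i(e_j)\in\{0,1\}\qquad\text{for }0\leq j\leq r.$$
As $\ell_i(0)>0$, this says that $\ell_i=h_S$ with $S=\{j:\ell_i(e_j)=0\}$. For $j\in\{1,\dots,r\}\setminus S$, the same lemma gives $e_i+e_j\in A$. Hence $2v_iv_j=0$, that is, $v_j=0$. Therefore $v\in K\cap\CC^S$, and $|S|>r/2$ by \eqref{half}.
\end{proof}

For example, the prism $\Conv(0,e_1,e_2)+[0,e_3]$ has $W=\langle z_1z_3,z_2z_3\rangle$, $S=\{1,2\}$ and $d=1$.

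\section{Defect polytopes}\label{defpoly}

\subsection{Jets and the invariant $c(P)$}\label{jets}
The link between Problems \ref{q1} and \ref{q2} is due to Gelfand, Kapranov and Zelevinsky \cite[Ch.~9]{GKZ}. The Chern class computation below is the one in \cite{DR}, and we claim no novelty for it. It uses two standard facts.
\begin{itemize}
\item If $X_F$ is the invariant subvariety attached to the face $F$, then $T_X$ has total Chern class $\sum_F[X_F]$, and $L^{\dim F}\cdot X_F=(\dim F)!\Vol(F)$; see \cite[\S5.3]{Fu}.
\item Let $E$ be a bundle of rank $r+1$ on $X$, generated by a vector space of sections. Two general members of this space are linearly dependent along a finite, possibly empty, scheme of length $\deg c_r(E)$; see \cite[Lemma 5.2, Theorem 5.3]{EH}.
\end{itemize}

\begin{proposition}\label{chern}
One has $c(P)\geq0$, with equality if and only if $d>0$.
\end{proposition}

\begin{proof}
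Let $J$ be the bundle of first jets of $L$, whose fiber at $x$ is $L_x/\mathfrak m_x^2L_x$. It is an extension of $L$ by $\Omega^1_X\otimes L$, so it has the Chern classes of $(\Omega^1_X\oplus\mathcal O_X)\otimes L$. By the first fact,
$$\deg c_r(J)=\sum_{i=0}^r(r+1-i)\,c_i(\Omega^1_X)\cdot L^{r-i}=c(P).$$
The jets of global sections generate $J$, because $L$ is very ample. The jets of two general sections are dependent at $x$ exactly when a nonzero combination of the two sections is singular at $x$. By the second fact $c(P)\geq0$, and $c(P)>0$ if and only if a general two-dimensional subspace of $H^0(X,L)$ meets $C\setminus\{0\}$. Since $\codim C=d+1$, this happens if and only if $d=0$.
\end{proof}

\subsection{Projective joins and the classification}\label{class}
It remains to recognize the condition of Proposition \ref{key}.

\begin{lemma}\label{join}
Let $1\leq k\leq r$ and $m=r-k$. The Delzant polytope $P$ is a projective join of $m$-dimensional polytopes $P_0,\dots,P_k$ if and only if, at some vertex, some $h_S$ with $|S|=k$ is a facet function. In this case the $P_i$ are Delzant and have the same normal fan.
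\end{lemma}

\begin{proof}
Let $P$ be such a join. Let $y_1,\dots,y_k$ be the last $k$ coordinates of $\RR^{m+k}$, and put $y_0=1-y_1-\dots-y_k$. The face $y_j=0$ is the join of the $P_i$ with $i\neq j$, and has dimension $m+k-1$. So all the $y_j$ are facet functions. At a vertex of $P_0$ the functions $y_1,\dots,y_k$ are among the coordinates, and $y_0$ has the form $h_S$.

Conversely, given $S$, let $y_1,\dots,y_k$ be the $x_j$ with $j\in S$, and put $y_0=h_S$. At each vertex $y_0,\dots,y_k$ are nonnegative integers with sum $1$. So every vertex lies in one of the faces $P_i=P\cap\{y_i=1\}$. Each $P_i$ is an intersection of $k$ facets and contains one of $e_0,\dots,e_r$. Hence it is Delzant of dimension $m$, and $P$ is the join of the $P_i$.

To compare the normal fans, let $w$ be a vertex of $P_i$ and let $j\neq i$. Besides the facets $y_l=0$, $l\neq i$, the vertex $w$ lies on $m$ facets $G_1,\dots,G_m$. The edge at $w$ that leaves the facet $y_j=0$ stays in $G_1,\dots,G_m$ and ends at a vertex $w'$ of $P_j$. The normal cones of $P_i$ at $w$ and of $P_j$ at $w'$ are both spanned by the inner normals of $G_1,\dots,G_m$, restricted to $\RR^m$. So the fans have the same maximal cones.
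\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{chern} gives $c(P)\geq0$ and (i)$\Leftrightarrow$(ii). Proposition \ref{key} holds at every vertex. Together with Lemma \ref{join} it gives (i)$\Leftrightarrow$(iii), the equality $d=2k-r$ in (iii), and the assertion on the $P_i$.

Condition (iv) is the usual translation of (iii), as in \cite{DDP}, and we recall why. Let $L_0,\dots,L_k$ be ample line bundles on a toric manifold $Y$, with polytopes $P_0,\dots,P_k$. The bundle $\pi:\PP(L_0\oplus\dots\oplus L_k)\to Y$ of rank one quotients is a toric manifold, on which an additional factor $(\CC^*)^k$ acts by scaling $L_1,\dots,L_k$. Its tautological bundle $\xi$ is ample. The weights of $H^0(\xi)=\bigoplus_iH^0(Y,L_i)$ are the lattice points of the $P_i\times\{\varepsilon_i\}$. So the polytope of $\xi$ is $\PP(P_0,\dots,P_k)$.

If (iii) holds, let $Y$ be given by the common normal fan, and $L_i$ by $P_i$. A polarized toric manifold is determined by its polytope, so (iv) holds with $L=\xi$.

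If (iv) holds, then $L=\xi\otimes\pi^*H$ for a line bundle $H$ on $Y$, because the fibers are linear. Replacing each $L_i$ by $L_i\otimes H$, we may assume $L=\xi$. Then $L_i$ is the restriction of $L$ to a section of $\pi$, so it is very ample. Thus (iii) holds for the torus action just described. Since $d$ does not depend on the action, $d=2k-r>0$.
\end{proof}

\section{Final remarks}\label{final}

\subsection{The role of smoothness}
The proof of Proposition \ref{key} involves only the vertex $0$ and its neighbours $w_1,\dots,w_r$, but it uses the Delzant condition there in an essential way. We make no claim about singular varieties, or about the statements and conjectures of \cite{DR} on polytopes that are not Delzant.

\subsection{The codegree}
The \emph{codegree} of $P$ is the least positive integer $s$ such that $sP$ has an interior lattice point. Dickenstein and Nill \cite{DN} added the following condition to Theorem \ref{main}. Their proof combines Ehrhart theory and binomial identities with \cite{DR}, and they ask for a more direct combinatorial route to the join structure. Lemmas \ref{segment} and \ref{join} provide one.

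\begin{proposition}
The codegree of $P$ is at least $\frac{r+3}{2}$ if and only if $h_S$ is a facet function for some $S$ with $|S|>r/2$.
\end{proposition}

\begin{proof}
Given such an $S$, an interior lattice point $u$ of $sP$ satisfies $s>\sum_{j\in S}u_j\geq|S|$. Hence $s\geq\frac{r+3}{2}$.

Suppose there is no such $S$. It suffices to find a lattice point $u\in\frac r2P$ with positive coordinates, since $u$ is then interior to $(\lfloor r/2\rfloor+1)P$. Divide the indices $1,\dots,r$ into classes according to the function $\ell_i$. If $i$ and $j$ are in different classes, Lemma \ref{segment} gives $\ell_i(e_j)\geq1$ and $e_i+e_j\in P$.

Assume that every class has at most $p=\lfloor r/2\rfloor$ elements, and number each class consecutively. Then $i$ and $i+p$, taken modulo $r$, lie in different classes. So $u=\frac12\sum_{i=1}^r(e_i+e_{i+p})=\one$ will do.

Otherwise some class $S$ has $k>r/2$ elements. Let $T=\{1,\dots,r\}\setminus S$. The function $\ell$ of this class has coefficient $-1$ at each $x_i$, $i\in S$, but is not $h_S$. So $\ell(e_b)\geq2$ for some $b\in T\cup\{0\}$, and $e_b+2e_i\in P$ for all $i\in S$. Choose an injection $\sigma:T\to S$. Then
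$$u=\sum_{j\in T}(e_j+e_{\sigma(j)})+\frac12\sum_{i\in S\setminus\sigma(T)}(e_b+2e_i)=\one+\Big(k-\frac r2\Big)e_b$$
lies in $\frac r2P$. If $u$ is not integral, then $b\in T$, and we replace the summand $e_b+e_{\sigma(b)}$ by $\frac12e_b+e_{\sigma(b)}\in P$. The resulting point is integral, with positive coordinates.
\end{proof}

\end{document}
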